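# A short proof of prime end resolutivity, valid in every bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estep and Shanmugalingam proved that quasicontinuous Newtonian functions are resolutive for the $p$-harmonic Dirichlet problem on the prime end boundary, provided the ends of the domain satisfy the hypothesis of Zorn's lemma. We give a short proof that does not need this hypothesis. It rests on the observation that, outside an open set of small capacity, every bounded domain is totally bounded in the Mazurkiewicz metric. We also show that the hypothesis fails for a planar domain, answering a question of Estep and Shanmugalingam.

## 1. Introduction

Throughout, $1<p<\infty$, and $(X,d,\mu)$ is a complete metric space with a doubling measure supporting a $p$-Poincaré inequality. The set $\Omega\subset X$ is a bounded domain with $C_p(X\setminus\Omega)>0$. We write $\overline Pf$ and $\underline Pf$ for the Perron solutions with respect to the prime end boundary, and $Hf$ for the $p$-harmonic function with $Hf-f\in N^{1,p}_0(\Omega)$. Definitions are recalled in Section 2.

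**Theorem 1.** *Let $f:\overline\Omega^P\to[-\infty,\infty]$ be $\overline C_p^P$-quasicontinuous, with $f|_\Omega\in N^{1,p}(\Omega)$. Then $f$ is resolutive, and*
$$\overline Pf=\underline Pf=Hf\quad\text{everywhere in }\Omega .$$

### Previous results

Björn, Björn and Shanmugalingam proved resolutivity of Newtonian functions for the metric boundary [BBS1], and for the Mazurkiewicz boundary when the Mazurkiewicz closure is compact [BBS2]. Björn, Björn and Sjödin [BBSj] treated general compactifications. The prime end closure, however, need not be compact.

Theorem 1 is the main theorem of Estep and Shanmugalingam [ES, Theorem 7.7], who proved it under the following additional hypothesis [ES, Assumption 4.7].

> **(Z)** For every family of ends of $\Omega$ that is totally ordered by division, some end divides all its members.

Their proof replaces compactness by a structure theory of ends. They construct minimal ends along curves, and obtain prime ends from these by Zorn's lemma and a surgery on chains. They then take iterated limits of inner geodesics to show that every connected open set reaching $\partial\Omega$ also reaches a prime end [ES, Sections 4–5]. This gives a comparison principle. The argument is completed using quasicontinuity of $Hf$ on $\overline\Omega^P$, convergence theorems for obstacle and Dirichlet problems, and $p$-harmonicity of Perron solutions.

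This is the only previous proof I know. Adamowicz and Shanmugalingam [AS] later showed that the non-singleton prime ends have capacity zero, and obtained further resolutivity results. They invoke [ES, Theorem 7.7], retain (Z) for that purpose, and note that they know no domain where (Z) fails.

### What is new

* The proof in Section 3 uses no result of [ES] and no structure theory of ends. It needs neither a prime end comparison principle nor the $p$-harmonicity of Perron solutions. Its only geometric input is that a Mazurkiewicz–Cauchy sequence approaching the boundary converges to a prime end.
* Hypothesis (Z) is removed.
* Section 4, which is independent of the proof, gives a planar domain where (Z) fails. This answers [ES, Remark 8.4(a)] and shows that Theorem 1 covers strictly more domains than [ES, Theorem 7.7].

The idea is to include the noncompactness in the exceptional set that quasicontinuity already requires. As in [BBS1], [BBS2] and [ES], we build superharmonic barriers by summing capacity test functions and solving obstacle problems. Our barriers also blow up wherever compactness fails, so they can be compared directly with the lower Perron class. The use of distance functions to prove tightness of a capacity is familiar from Dirichlet form theory; see [RS].

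## 2. Definitions and standard facts

### Newtonian functions

We use the notation of [BB]. Newtonian functions are defined everywhere, $g_u$ is the minimal $p$-weak upper gradient of $u$, and
$$\|u\|^p=\int_\Omega(|u|^p+g_u^p)\,d\mu$$
defines the norm of $N^{1,p}(\Omega)$. The space $N_0^{1,p}(\Omega)$ consists of the functions whose zero extensions lie in $N^{1,p}(X)$. The capacity $C_p(E)$ is the infimum of $\|u\|^p_{N^{1,p}(X)}$ over all $u$ with $u\ge1$ on $E$.

Recall that $g_u=g_v$ a.e. on $\{u=v\}$, and that $\|\sum u_i\|\le\sum\|u_i\|$ for pointwise sums of nonnegative functions.

A lower semicontinuous function $u:\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is *superharmonic* if the following holds. Whenever $D\Subset\Omega$ is nonempty and open, and $\varphi$ is a Lipschitz function on $X$ with $\varphi\le u$ on $\partial D$, we have $H_D\varphi\le u$ in $D$. Here $H_D$ is the operator $H$ for the set $D$. A function $v$ is *subharmonic* if $-v$ is superharmonic.

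We use four textbook facts, none of which involves prime ends.

**(F1) Quasicontinuity** [BB, Theorem 5.29]. If $w\in N^{1,p}(X)$, there are open sets $V$ with $C_p(V)$ arbitrarily small such that $w|_{X\setminus V}$ is finite and continuous.

**(F2) Lower semicontinuity of energy** (Mazur's lemma; [BB, Lemma 6.2 and Corollary 6.3]). Suppose $(w_k)$ is bounded in $N^{1,p}(\Omega)$ and $w_k\to w$ in $L^p(\Omega)$. Then, after a change on a null set, $w\in N^{1,p}(\Omega)$ and $\|g_w\|_{L^p}\le\liminf\|g_{w_k}\|_{L^p}$. If all $w_k$ lie in $N_0^{1,p}(\Omega)$, so does $w$.

**(F3) The obstacle problem** ([KM]; [BB, Chapters 7–9]). Let $F\in N^{1,p}(\Omega)$ and $\psi\le F$. Among the functions $u$ with $u-F\in N_0^{1,p}(\Omega)$ and $u\ge\psi$ q.e., there is a minimizer of $\|g_u\|_{L^p}$, unique up to capacity zero. It has a representative satisfying
$$u(x)=\operatorname*{ess\,lim\,inf}_{y\to x}u(y)\qquad\text{for all }x\in\Omega, \tag{1}$$
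which we call *the solution* with obstacle $\psi$ and data $F$. The solution is superharmonic, is $p$-harmonic in any open set where $\psi=-\infty$, and is pointwise nondecreasing in $(\psi,F)$. For $\psi\equiv-\infty$ it equals $HF$.

**(F4) Harnack's convergence theorem** [BB, Chapter 9]. A finite monotone limit of $p$-harmonic functions is $p$-harmonic, and in particular continuous.

### Prime ends

The Mazurkiewicz distance $d_M(x,y)$ is the infimum of the diameters of connected subsets of $\Omega$ containing $x$ and $y$. Thus $d\le d_M\le\operatorname{diam}\Omega$.

The space $X$ is proper and $L$-quasiconvex for some $L$; see [BB]. Hence components of open sets are open, and $d_M\le Ld$ in a neighbourhood of each point of $\Omega$. In particular, $d$ and $d_M$ give the same topology on $\Omega$.

Following [ABBS] and [ES], a *chain* is a decreasing sequence of connected sets $E_k\subset\Omega$ such that
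$$\overline{E_k}\cap\partial\Omega\ne\emptyset,\qquad
\operatorname{dist}_M(\Omega\cap\partial E_k,\Omega\cap\partial E_{k+1})>0,\qquad
\bigcap_k\overline{E_k}\subset\partial\Omega .$$
The last intersection is its *impression*. A chain $(F_j)$ *divides* $(E_k)$ if each $E_k$ contains some $F_j$. An *end* is a class of mutually dividing chains, and it is *prime* if no other end divides it. The prime ends form the set $\partial_P\Omega$.

For points $y_n\in\Omega$ and a prime end $\xi=[(E_k)]$, we write $y_n\to\xi$ if each $E_k$ contains $y_n$ for all large $n$. We need only two properties of the prime end topology on $\overline\Omega^P=\Omega\cup\partial_P\Omega$. It induces the usual topology on $\Omega$, and $y_n\to\xi$ implies convergence in it.

Call a sequence in $\Omega$ a *boundary sequence* if it has no cluster point in $\Omega$. Since impressions lie in $\partial\Omega$, every sequence converging to a prime end is a boundary sequence.

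### Capacity and Perron solutions

Upper and lower limits at a prime end $\xi$ are taken over all sequences $y_n\to\xi$ in $\Omega$. For $E\subset\overline\Omega^P$, the capacity $\overline C_p^P(E)$ is the infimum of $\|\eta\|^p$ over all $\eta\in N^{1,p}(\Omega)$ such that $\eta\ge1$ on $E\cap\Omega$ and $\liminf_{y\to\xi}\eta(y)\ge1$ for $\xi\in E\cap\partial_P\Omega$.

A function $f$ is *$\overline C_p^P$-quasicontinuous* if there are open sets $U\subset\overline\Omega^P$, with $\overline C_p^P(U)$ arbitrarily small, such that $f|_{\overline\Omega^P\setminus U}$ is finite and continuous.

The upper and lower Perron classes are
$$\mathcal U_f=\{u \text{ superharmonic and bounded below}:\ \liminf_{y\to\xi}u(y)\ge f(\xi)\text{ for all }\xi\in\partial_P\Omega\},$$
$$\mathcal L_f=\{v \text{ subharmonic and bounded above}:\ \limsup_{y\to\xi}v(y)\le f(\xi)\text{ for all }\xi\in\partial_P\Omega\}.$$
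We set $\overline Pf=\inf\mathcal U_f$ and $\underline Pf=\sup\mathcal L_f$ pointwise, so that $\underline Pf=-\overline P(-f)$. The function $f$ is *resolutive* if $\overline Pf=\underline Pf$.

## 3. Proof of Theorem 1

Put $h=Hf$. The first lemma is essentially contained in [ABBS, Sections 7 and 9]. We include a direct proof.

**Lemma 2.** *Every $d_M$-Cauchy boundary sequence $(y_n)$ converges to a prime end with singleton impression.*

*Proof.* The sequence converges in $X$ to some $a\in\partial\Omega$. Since it is $d_M$-Cauchy, for each $k$ a tail of it lies in a single component $E_k$ of $\Omega\cap B(a,1/k)$. These components decrease, $\bigcap_k\overline{E_k}=\{a\}$, and $d(\cdot,a)=1/k$ on $\Omega\cap\partial E_k$. So $(E_k)$ is a chain.

To see that its end is prime, let a chain $(F_j)$ divide it. Given $j$, choose $k$ with
$$2/k<\operatorname{dist}_M(\Omega\cap\partial F_j,\Omega\cap\partial F_{j+1}).$$
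The connected set $E_k$ meets $F_{j+1}$. If it were not contained in $F_j$, it would meet both $\partial F_j$ and $\partial F_{j+1}$, which is impossible since $\operatorname{diam}E_k\le2/k$. Thus $(E_k)$ divides $(F_j)$. ∎

Call an open set $G\subset\Omega$ *$\varepsilon$-small* if $\chi_G\le\eta$ for some $\eta\in N^{1,p}(\Omega)$ with $\|\eta\|<\varepsilon$. Part (a) of the next lemma is the key observation.

**Lemma 3.** *For every $\varepsilon>0$ there is an $\varepsilon$-small open set $G\subset\Omega$ such that:*

*(a) every boundary sequence in $\Omega\setminus G$ has a subsequence converging to a prime end;*

*(b) if $y_n\in\Omega\setminus G$ and $y_n\to\xi\in\partial_P\Omega$, then $h(y_n)\to f(\xi)\in\mathbb R$.*

*Proof.* For a nonempty compact set $K\subset\Omega$, let $\rho_K=\operatorname{dist}_M(\cdot,K)$. This function is bounded by $\operatorname{diam}\Omega$, is locally $L$-Lipschitz, and vanishes on $K$. Hence
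$$\|\rho_K\|^p\le\big((\operatorname{diam}\Omega)^p+L^p\big)\,\mu(\Omega\setminus K).$$
Since $\Omega$ has finite measure and is exhausted by compact sets, we can choose compact sets $K_i$ with $\sum_i i\|\rho_{K_i}\|<\varepsilon/3$. The open set
$$W=\bigcup_{i\ge1}\{\rho_{K_i}>1/i\}$$
is $\varepsilon/3$-small, because $\chi_W\le\sum_i i\rho_{K_i}$. For every $i$, the set $\Omega\setminus W$ lies within $d_M$-distance $1/i$ of the $d_M$-compact set $K_i$. It is therefore totally bounded in $d_M$, so every sequence in it has a $d_M$-Cauchy subsequence. By Lemma 2, (a) holds whenever $G\supset W$.

Let $w\in N^{1,p}(X)$ be the zero extension of $h-f|_\Omega$. By hypothesis and (F1), there are open sets $U\subset\overline\Omega^P$ and $V\subset X$, with $U\cap\Omega$ and $V\cap\Omega$ both $\varepsilon/3$-small, such that $f|_{\overline\Omega^P\setminus U}$ and $w|_{X\setminus V}$ are finite and continuous. The set
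$$G=W\cup(U\cap\Omega)\cup(V\cap\Omega)$$
is $\varepsilon$-small.

Let $y_n\to\xi$ be as in (b). Since $U$ is open, $\xi\notin U$, and so $f(y_n)\to f(\xi)\in\mathbb R$. The sequence lies in the compact set $\overline\Omega\setminus V$, and all its cluster points there lie in $\partial\Omega$, where $w=0$. Hence $w(y_n)\to0$, which proves (b). ∎

**Proof of Theorem 1.** It suffices to prove
$$\overline Pf\le h\quad\text{and}\quad\underline Pf\le h\qquad\text{in every ball }B\Subset\Omega, \tag{2}$$
since (2) applied to $-f$ gives both reverse inequalities.

Fix $B$. Let $G_j$ be the set given by Lemma 3 for $\varepsilon=2^{-j}$, and choose $\eta_j\ge\chi_{G_j}$ with $\|\eta_j\|<2^{-j}$. For $k\ge1$ put
$$f_k=\max\{h,-k\}+\sum_{j\ge k}\eta_j,\qquad
\psi_k=\begin{cases}\max\{h,-k\}+\sum_{j\ge k}\chi_{G_j}&\text{in }\Omega\setminus\overline B,\\ -\infty&\text{in }\overline B.\end{cases}$$
Both sequences decrease, $f_k\ge\max\{\psi_k,h\}$, and
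$$\|f_k-h\|\le\Big(\int_{\{h<-k\}}(|h|^p+g_h^p)\,d\mu\Big)^{1/p}+2^{1-k}\longrightarrow0.$$
Let $u_k$ be the solution with obstacle $\psi_k$ and data $f_k$. By (F3), $u_1\ge u_2\ge\dots\ge h$.

The obstacle $\psi_k$ is lower semicontinuous in $\Omega\setminus\overline B$. So (1) gives
$$u_k\ge\psi_k\ge-k+\sum_{j\ge k}\chi_{G_j}\qquad\text{everywhere in }\Omega\setminus\overline B. \tag{3}$$
If $M$ is a positive integer and $u_k(y)\le M$ at a point $y\notin\overline B$, then by (3) the point $y$ misses one of the $M+k+1$ sets $G_k,\dots,G_{M+2k}$. The pigeonhole principle now yields, for each fixed $k$:

> $(*)$ Every boundary sequence on which $u_k$ is bounded above has a subsequence contained in $\Omega\setminus G_j$ for a single $j$.

*Step 1: $\overline Pf\le u_k$.* The function $u_k$ is superharmonic. It is bounded below, by (3) and because $u_k\ge h$ on the compact set $\overline B$.

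If $u_k\notin\mathcal U_f$, there are a sequence $y_n\to\xi\in\partial_P\Omega$ and a real number $t<f(\xi)$ with $u_k(y_n)\le t$ for all $n$. By $(*)$ and Lemma 3(b), along a subsequence we have
$$t\ge u_k(y_n)\ge h(y_n)\to f(\xi),$$
a contradiction. So $u_k\in\mathcal U_f$.

*Step 2: $\underline Pf\le u_k$.* Let $v\in\mathcal L_f$ and $\delta>0$, and put $A=\{v-\delta\ge u_k\}$.

Suppose $A$ contains a boundary sequence $(y_n)$. Then $u_k(y_n)\le\sup v<\infty$. By $(*)$ and Lemma 3, we may pass to a subsequence with $y_n\to\xi\in\partial_P\Omega$ and $h(y_n)\to f(\xi)\in\mathbb R$. Since $v\ge h+\delta$ on $A$, we obtain the contradiction
$$f(\xi)\ge\limsup_{n\to\infty}v(y_n)\ge f(\xi)+\delta .$$

Hence there is a nonempty open set $D$ with $A\subset D\Subset\Omega$. In $\Omega\setminus D$, and in particular on $\partial D$, we have $v-\delta<u_k$. The Lipschitz functions
$$\varphi_i(x)=\inf_{z\in\partial D}\big(\min\{u_k(z),i\}+i\,d(x,z)\big)$$
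increase to $u_k$ on $\partial D$. Since $\partial D$ is compact and $v$ is upper semicontinuous, one of them satisfies $v-\delta\le\varphi_i\le u_k$ on $\partial D$. The definitions of sub- and superharmonicity give $v-\delta\le H_D\varphi_i\le u_k$ in $D$.

Thus $v-\delta\le u_k$ throughout $\Omega$. Let $\delta\to0$ and take the supremum over $v$.

*Step 3: $u_k\to h$ everywhere in $B$.* Let $u=\lim u_k$. Since $h\le u_k\le u_1$, the convergence also holds in $L^p(\Omega)$. By minimality,
$$\|g_{u_k}\|_{L^p}\le\|g_{f_k}\|_{L^p}\to\|g_h\|_{L^p}.$$
Apply (F2) to $(u_k)$ and to $(u_k-f_k)$. It shows that $u$ agrees a.e. with a function in $h+N_0^{1,p}(\Omega)$ whose energy is at most that of $h$. By uniqueness of the minimizer, $u=h$ a.e.

There is no obstacle in $B$, so each $u_k$ is $p$-harmonic there. By (F4), $u$ is continuous in $B$, and therefore $u=h$ everywhere in $B$.

Steps 1–3 prove (2). ∎

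**Remark.** Step 2 uses the boundary condition on $v$ only at the prime ends produced by Lemma 2. So Theorem 1 remains true, with the same proof, if the boundary conditions defining $\mathcal U_f$ and $\mathcal L_f$ are imposed only at prime ends with singleton impression.

## 4. Hypothesis (Z) can fail

**Proposition 4.** *There is a bounded domain $\Omega\subset\mathbb R^2$ that does not satisfy (Z).*

*Proof.* **The domain.** For each $n\ge1$ choose numbers $1/n=t_{n,0}>t_{n,1}>\cdots$ tending to $1/(n+1)$. Obtain $\Omega$ from $(0,1)\times(-2,2)$ by removing

* the slits $\{t_{n,m}\}\times[-1,1]$, for $n\ge1$ and $m\ge0$;
* the segments $\{1/n\}\times[-2,-1]$ for even $n$, and $\{1/n\}\times[1,2]$ for odd $n$.

The removed set is relatively closed in the rectangle. In the strip $1/(n+1)<x<1/n$, the set $\Omega$ consists of an upper room $\{y>1\}$ and a lower room $\{y<-1\}$, joined by the corridors
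$$T_{n,m}=(t_{n,m},t_{n,m-1})\times[-1,1],\qquad m\ge1.$$
Consecutive strips communicate alternately through their upper and their lower rooms. Thus $\Omega$ is a domain. Moreover, for $n\ge2$ the set $M_n=\{y=0\}\cap\bigcup_mT_{n,m}$ separates $\{x>1/n\}$ from $\{x<1/(n+1)\}$ in $\Omega$.

**The ends.** For $\sigma:\mathbb N\to\mathbb N$ and $k\ge2$, put
$$E_k^\sigma=\{(x,y)\in\Omega:x<1/k\}\setminus\bigcup_{n\ge k}\ \bigcup_{m\le\sigma(n)}\{(x,y)\in T_{n,m}:|y|\le1-1/k\}.$$
These sets decrease in $k$. They are connected, because the corridors with $m>\sigma(n)$ remain intact. Also,
$$\Omega\cap\partial E_k^\sigma\subset\{x=1/k,\ |y|>1\}\cup\{|y|=1-1/k\},$$
so consecutive relative boundaries are at Euclidean distance at least $1/(k(k+1))$. Hence $(E_k^\sigma)_k$ is a chain with impression in $\{x=0\}$. Denote its end by $e_\sigma$.

Write $\sigma\preceq\tau$ if $\sigma(n)\le\tau(n)$ for all large $n$. In that case $E_k^\tau\subset E_k^\sigma$ for all large $k$, so $e_\tau$ divides $e_\sigma$.

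By Zorn's lemma there is a maximal set $S$ of pairwise $\preceq$-comparable sequences. It has no upper bound: if $s$ were one, then $s+1\notin S$ could be added to $S$. The family $\{e_\sigma:\sigma\in S\}$ is totally ordered by division.

**There is no common divisor.** Suppose a chain $(F_j)$ divides $e_\sigma$ for every $\sigma\in S$. Each $F_j$ is connected and contains points with arbitrarily small first coordinate. So there are integers $2\le n_1<n_2<\cdots$ such that $F_j$ meets $M_n$ for all $n\ge n_j$.

For $n_j\le n<n_{j+1}$, choose $z_n\in F_j\cap M_n$, and define $s(n)$ by $z_n\in T_{n,s(n)}$. Put $s(n)=1$ for $n<n_1$.

Given $\sigma\in S$, choose $j$ with $F_j\subset E_2^\sigma$. For every $n\ge n_j$ we have $z_n\in E_2^\sigma\cap M_n$, which forces $s(n)>\sigma(n)$. Thus $s$ is an upper bound for $S$, a contradiction. ∎

The example does not address the separate question of whether every end is divisible by a prime end. Theorem 1 does not depend on the answer.
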